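\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Cau}{\mathrm{Cauchy}(0,1)}

\title{A second encounter with Cauchy,\\ by way of Pythagoras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An average of independent standard Cauchy variables is again standard Cauchy. Pillai and Meng (2016), settling a conjecture of Drton and Xiao, showed that the same holds for certain strongly dependent variables. If $X$ and $Y$ are i.i.d.\ $\N(0,\Sigma)$, where $\Sigma$ is any covariance matrix with positive diagonal, then
\[
Z=\sum_{j=1}^m w_j\frac{X_j}{Y_j}\sim\Cau
\]
for all nonnegative weights that sum to one and are independent of $(X,Y)$. This note gives a short, self-contained proof in real variables. After the usual random rotation, the conditional density of $Z$ is $1/\pi$ times a sum of inverse squared lengths of vectors. The subtraction formula for the tangent shows that these vectors are orthogonal. Bessel's inequality then bounds the density by $1/\{\pi(1+z^2)\}$, and equality follows because both sides integrate to one. The proof needs no complex numbers, transforms or approximation, and it has no special cases.
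\end{abstract}

\section{Cauchy Distribution: Residues or Right Angles?}

Students often meet the Cauchy distribution at the seaside. A lighthouse stands one unit from a straight shore and sends its beam in a random direction. The density of the lit point at $z$ is proportional to the inverse squared distance from the lamp, and by Pythagoras that squared distance is $1+z^2$. When several Cauchy variables are added, however, the picture is usually put away and complex numbers take over. This note shows that right angles suffice even for one of the most surprising facts about such sums.

Let $\Sigma=\{\sigma_{ij}\}$ be an $m\times m$ positive semidefinite matrix, and let $X=(X_1,\dots,X_m)$ and $Y=(Y_1,\dots,Y_m)$ be independent $\N(0,\Sigma)$ vectors. Take weights $w=(w_1,\dots,w_m)$, possibly random, such that
\begin{equation}\label{eq:w}
w\text{ is independent of }(X,Y),\qquad w_1,\dots,w_m\ge0,\qquad \sum_{j=1}^m w_j=1,
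\end{equation}
and put
\begin{equation}\label{eq:Z}
Z=\sum_{j=1}^m w_j\frac{X_j}{Y_j}.
\end{equation}
Write $\Cau$ for the law with density $1/\{\pi(1+z^2)\}$. Drton and Xiao \cite{DX} proved the following statement for $m=2$ and conjectured it in general. Pillai and Meng \cite{PM} proved it for all $m$.

\begin{theorem}[Pillai and Meng]\label{thm:main}
Let $\Sigma$ be positive semidefinite with $\sigma_{jj}>0$ for every $j$, and let $w$ satisfy \eqref{eq:w}. Then $Z\sim\Cau$.
\end{theorem}

Our contribution is a simpler proof, given in full in Section~\ref{sec:proof}. It rests on two observations. The first is that a probability density lying below the Cauchy density must be the Cauchy density, so an upper bound is all we need. The second is that this bound is just the statement that an orthogonal projection cannot lengthen a vector. The quantity $1+z^2$ enters once more as a squared distance, now in $\mathbb R^{m+1}$.

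\section{Consequences and earlier work.}

The conjecture arose in the study of Wald tests at singular points of a null hypothesis \cite{DX}. There the limiting statistic has the form
\[
W_{q,\Sigma}=\frac{q(X)^2}{\nabla q(X)\,\Sigma\,\nabla q(X)^\top}
\]
for a homogeneous function $q$. Theorem~\ref{thm:main} determines its law when $q$ is a monomial. We recall this consequence and its standard derivation; see \cite[Section~6]{DX} and \cite[Theorems~2.1 and~2.2]{PM}. It is not used in Section~\ref{sec:proof}.

\begin{theorem}[Pillai and Meng]\label{thm:levy}
Under the hypotheses of Theorem~\ref{thm:main},
\[
V=\sum_{i=1}^m\sum_{j=1}^m\frac{w_iw_j\sigma_{ij}}{Y_iY_j}
\]
has the standard L\'evy law, that is, $1/V\sim\chi^2_1$. Consequently, if $q(x)=\prod_j|x_j|^{a_j}$ with all $a_j\ge0$ and $a=\sum_ja_j>0$, then $a^2W_{q,\Sigma}\sim\chi^2_1$.
\end{theorem}

Indeed, $Z$ is $\N(0,V)$ given $(w,Y)$, so $\mathbb E\cos(sZ)=\mathbb E\exp(-s^2V/2)$ for all real $s$. By Theorem~\ref{thm:main}, the Laplace transform of $V$ is therefore the same as for $m=1$, where $1/V=Y_1^2/\sigma_{11}\sim\chi^2_1$. For the second claim take $w_j=a_j/a$. Then $a^2W_{q,\Sigma}$ is $1/V$ with $X$ in place of $Y$.

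The proofs of Theorem~\ref{thm:main} that we know all have two steps. The first reduces the problem to one uniform angle. Pillai and Meng \cite{PM} do this by two changes of variables in the joint density, followed by a limiting argument for singular $\Sigma$. Pillai \cite{Pil} observed that the reduction extends to other rotation-invariant densities. Versions that need no density appear in T.~Liu \cite[Section~4]{Liu}, Najnudel and Nikeghbali \cite[Remark~2.4]{NN}, and Y.~Liu and Wang \cite[Theorem~1]{LW}. We use this step in its density-free form and claim no novelty for it.

The difficulty lies in the second step, which is Lemma~\ref{lem:tan} below. This result is due to Pitman and Williams \cite{PW,Wil}, who used the residue theorem, and it is quoted without proof in \cite{PM}. Cohen \cite{Coh} gave a geometric proof for $m=2$. For general $m$ we know of two other routes.

One route is function-theoretic and belongs to the theory of Cauchy-preserving maps; see Letac \cite{Let} and Aizenman and Warzel \cite{AW}. The sum of tangents is extended to a holomorphic map into the upper half-plane. One applies the mean value property, passes to the boundary by dominated convergence, and identifies the law by Fourier uniqueness. A recent account is \cite[Theorem~3.2]{Liu}.

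The other route is algebraic, in the tradition of Boole \cite{Boo}. The version of Najnudel and Nikeghbali \cite[Proposition~2.1]{NN} is the most elementary earlier proof we know. It is also the closest to ours, since it too studies the solutions of $f(t)=z$, where $f$ is the weighted sum. They discard zero weights, merge and order the poles, and locate one solution in each gap. They then rewrite the equation as a polynomial equation in $e^{2\mathrm it}$ and check that all its roots have been found. The extreme coefficients give the product of the roots, hence the sum of the solutions modulo $\pi$, and a final bound fixes the multiple of $\pi$.

An exact formula of that kind has to account for every root. Bessel's inequality holds for any orthogonal family, complete or not, and so all of those steps disappear from the proof below. We never ask where the solutions lie, whether any exist, or how $f$ behaves near a pole.

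The orthogonality itself has a classical ancestor. It is a real, finite-dimensional counterpart of Clark's orthogonality of reproducing kernels on a level set of an inner function \cite{Cla}, although nothing from that theory is needed here. The picture in Figure~\ref{fig:triangle} is the inverse Pythagorean theorem, which W\"astlund \cite{Was} used to evaluate $\sum n^{-2}$. We have not seen Lemma~\ref{lem:tan} or Theorem~\ref{thm:main} derived before from orthogonality and a one-sided bound on the density.

\section{Proof.}\label{sec:proof}

Recall Bessel's inequality in Euclidean space: if $v_1,\dots,v_n$ are nonzero and pairwise orthogonal, then $\sum_k\langle h,v_k\rangle^2/\|v_k\|^2\le\|h\|^2$ for every vector $h$. This is Pythagoras' theorem, since the left side is the squared length of the projection of $h$ onto the span of the $v_k$.

\begin{lemma}\label{lem:tan}
Fix real numbers $u_1,\dots,u_m$ and weights $w_1,\dots,w_m\ge0$ with sum one, and let $f(t)=\sum_jw_j\tan(t+u_j)$. If $T$ is uniform on $(0,\pi)$, then $f(T)\sim\Cau$.
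\end{lemma}

\begin{proof}
Delete from $(0,\pi)$ the points where some $\cos(t+u_j)$ vanishes. On the finitely many intervals that remain, set
\[
v(t)=\bigl(1,\ \sqrt{w_1}\tan(t+u_1),\ \dots,\ \sqrt{w_m}\tan(t+u_m)\bigr).
\]
Since $\tan'=1+\tan^2$, we have $f'(t)=\|v(t)\|^2>0$. Substituting $z=f(t)$ on each interval shows that $f(T)$ has density
\begin{equation}\label{eq:density}
p(z)=\frac1\pi\sum_{t:\,f(t)=z}\frac1{\|v(t)\|^2}.
\end{equation}

The vectors in this finite sum are pairwise orthogonal. To see this, put $a=s+u_j$ and $b=t+u_j$ in the subtraction formula
\[
\sin(a-b)\,(1+\tan a\tan b)=\cos(a-b)\,(\tan a-\tan b),
\]
multiply by $w_j$, and sum over $j$:
\[
\sin(s-t)\,\langle v(s),v(t)\rangle=\cos(s-t)\,\bigl(f(s)-f(t)\bigr).
\]
For distinct $s,t\in(0,\pi)$ with $f(s)=f(t)$, the right side is zero and $\sin(s-t)$ is not.

Now let $h=(1,\sqrt{w_1}\,z,\dots,\sqrt{w_m}\,z)$. Then $\|h\|^2=1+z^2$, and $\langle h,v(t)\rangle=1+zf(t)=1+z^2$ for every $t$ in \eqref{eq:density}. Bessel's inequality reads
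\[
(1+z^2)^2\,\pi p(z)\le 1+z^2,\qquad\text{that is,}\qquad p(z)\le\frac1{\pi(1+z^2)}.
\]
Both sides of the last inequality integrate to one, so they are equal almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sigma_{jj}>0$, the angles $U_j=\arctan(X_j/Y_j)$ are defined almost surely. For fixed $t$, the pair $(X\cos t+Y\sin t,\ Y\cos t-X\sin t)$ is centered Gaussian, has the same covariance as $(X,Y)$, and is independent of $w$. Hence $Z$ has the same law as
\[
\sum_{j=1}^m w_j\,\frac{X_j\cos t+Y_j\sin t}{Y_j\cos t-X_j\sin t}=\sum_{j=1}^m w_j\tan(t+U_j).
\]
This holds for every $t$, so it still holds when $t$ is replaced by a variable $T$ that is uniform on $(0,\pi)$ and independent of $(w,X,Y)$. By Lemma~\ref{lem:tan}, the resulting sum is $\Cau$ given $(w,X,Y)$, and therefore also unconditionally.
\end{proof}

Singular $\Sigma$, vanishing weights and coinciding angles are all covered by the argument as written. The hypothesis $w_j\ge0$ is what makes $v(t)$ and $h$ real vectors, and Figure~\ref{fig:triangle} shows how they sit when $m=2$.

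\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[gray] (-0.8,0)--(5.8,0);
\draw[thick] (0,0)--(1.8,2.4)--(5,0);
\draw[dashed] (1.8,2.4)--(1.8,0);
\draw (1.65,2.2)--(1.85,2.05)--(2.0,2.25);
\draw (1.8,0.2)--(2.0,0.2)--(2.0,0);
\fill (1.8,2.4) circle (1.5pt) node[above] {$0$};
\fill (0,0) circle (1.5pt) node[below] {$v(s)$};
\fill (5,0) circle (1.5pt) node[below] {$v(t)$};
\fill (1.8,0) circle (1.5pt) node[below] {$h$};
\node[left] at (0.9,1.35) {$\sqrt{f'(s)}$};
\node[right] at (3.4,1.4) {$\sqrt{f'(t)}$};
\node[right] at (1.8,0.8) {$\sqrt{1+z^2}$};
\end{tikzpicture}
\caption{The case $m=2$, with two solutions $s,t$ of $f=z$. The points $v(s)$, $v(t)$ and $h$ lie on the line $\{x_0=1,\ \sqrt{w_1}\,x_1+\sqrt{w_2}\,x_2=z\}$ in $\mathbb R^3$. The vectors $v(s)$ and $v(t)$ are the legs of a right triangle with altitude $h$, so $1/f'(s)+1/f'(t)=1/(1+z^2)$.}
\label{fig:triangle}
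\end{figure}

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and S.~Warzel (2015). On the ubiquity of the Cauchy distribution in spectral problems. \emph{Probab. Theory Related Fields} \textbf{163}, 61--87.

\bibitem{Boo} G.~Boole (1857). On the comparison of transcendents, with certain applications to the theory of definite integrals. \emph{Philos. Trans. Roy. Soc. London} \textbf{147}, 745--803.

\bibitem{Cla} D.~N. Clark (1972). One dimensional perturbations of restricted shifts. \emph{J. Analyse Math.} \textbf{25}, 169--191.

\bibitem{Coh} M.~P. Cohen (2012). Sample means of independent standard Cauchy random variables are standard Cauchy: a new approach. \emph{Amer. Math. Monthly} \textbf{119}, 240--244.

\bibitem{DX} M.~Drton and H.~Xiao (2016). Wald tests of singular hypotheses. \emph{Bernoulli} \textbf{22}, 38--59.

\bibitem{Let} G.~Letac (1977). Which functions preserve Cauchy laws? \emph{Proc. Amer. Math. Soc.} \textbf{67}, 277--286.

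\bibitem{Liu} T.~Liu (2026). Universal Beta incidence angles: Cauchy rigidity and infinite arrangements. arXiv:2609.00603.

\bibitem{LW} Y.~Liu and S.~Wang (2026). Adaptive Cauchy inference from invariant information. arXiv:2610.16789.

\bibitem{NN} J.~Najnudel and A.~Nikeghbali (2026). Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes transforms. arXiv:2609.15862.

\bibitem{Pil} N.~S. Pillai (2016). Ratios and Cauchy distribution. arXiv:1602.08181.

\bibitem{PM} N.~S. Pillai and X.-L. Meng (2016). An unexpected encounter with Cauchy and L\'evy. \emph{Ann. Statist.} \textbf{44}, 2089--2097. arXiv:1505.01957.

\bibitem{PW} E.~J.~G. Pitman and E.~J. Williams (1967). Cauchy-distributed functions of Cauchy variates. \emph{Ann. Math. Statist.} \textbf{38}, 916--918.

\bibitem{Was} J.~W\"astlund (2010). Summing inverse squares by Euclidean geometry. Preprint.

\bibitem{Wil} E.~J. Williams (1969). Cauchy-distributed functions and a characterization of the Cauchy distribution. \emph{Ann. Math. Statist.} \textbf{40}, 1083--1085.

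\end{thebibliography}
\end{document}
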